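\documentclass[reqno,centertags,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,bm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\partial\mathbb{D}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\spn}{span}

\begin{document}
\title[Sharp normality conditions on the unit circle]{Sharp normality conditions for Angelesco and AT systems on the unit circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
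Laurent multiple orthogonal polynomials on the unit circle are labelled by a pair of multi-indices $(\bm n;\bm m)$. For Angelesco and AT systems, normality was known when $\bm n-\bm m$ is $\bm 0$ or $\pm\bm e_j$. We find all indices that are normal for every Angelesco system, and all indices that are normal for every Angelesco system whose arcs have given lengths. For given disjoint arcs and $\bm n\ge\bm m$, which includes the polynomials of M\'inguez and Van Assche, the answer is decided by an explicit $r\times r$ unitary matrix. For AT systems we find the exact range of normality when $\bm n-\bm m$ has equal components. The starting point is an extension of the normality theorem of Kozhan and Vaktn\"as to complex weights.
\end{abstract}
\maketitle

\section{Introduction}

Let $\mu_1,\dots,\mu_r$ be positive measures on the real line, and let $\bm n\in\N^r$, where $\N=\{0,1,2,\dots\}$. A type II multiple orthogonal polynomial has degree at most $|\bm n|=n_1+\dots+n_r$ and, for each $j$, is orthogonal in $L^2(\mu_j)$ to all polynomials of degree less than $n_j$. These polynomials are the common denominators of the Hermite--Pad\'e approximants to the Markov functions of the measures. The index $\bm n$ is normal if exactly one of them is monic of degree $|\bm n|$. For $r\ge2$ this can fail. Much of the theory is therefore carried out for Angelesco systems and AT systems, where it never does; see~\cite{Ang,NS}.

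On the unit circle $\T$ the corresponding objects are Laurent polynomials, and it takes two multi-indices to label them. From here on, $\bm\mu=(\mu_1,\dots,\mu_r)$ is a system of finite positive measures on $\T$ with infinite supports. The next definition is due to Kozhan and Vaktn\"as~\cite{KVHP}.

\begin{defn}\label{def:normal}
Let $\bm n,\bm m\in\N^r$. The index $(\bm n;\bm m)$ is \emph{normal} for $\bm\mu$ if exactly one $\Phi\in\spn\{z^k\}_{k=-|\bm m|}^{|\bm n|}$ with $z^{|\bm n|}$-coefficient $1$ satisfies
\begin{equation}\label{eq:orth}
\int\Phi(z)z^{-k}\,d\mu_j(z)=0,\qquad k=-m_j,\dots,n_j-1,\quad j=1,\dots,r.
\end{equation}
\end{defn}

Such a $\Phi$ is the denominator in a two-point Hermite--Pad\'e problem for $r$ Carath\'eodory functions. The case $\bm m=\bm 0$ gives the polynomials of M\'inguez and Van Assche~\cite{MVA}, studied further in~\cite{CDO}, and normality of $(\bm n;\bm 0)$ is called $\Phi$-normality of $\bm n$. The symmetric case was introduced in~\cite{KV}, with half-integer powers allowed.

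\begin{defn}\label{def:phi}
A multi-index $\bm N\in\N^r$ is \emph{$\phi$-normal} for $\bm\mu$ if the condition of Definition~\ref{def:normal} holds with $\bm n=\bm m=\bm N/2$, where exponents run in steps of one and a branch of $z^{1/2}$ is fixed.
\end{defn}

The main theorem of~\cite{KV} says that every multi-index is $\phi$-normal for Angelesco and AT systems on the unit circle. In particular, $(\bm n;\bm n)$ is normal. How far this extends to general $(\bm n;\bm m)$ was posed as an open problem in~\cite[Section~1.4]{KVHP}. The strongest answer known to us is in~\cite{KVZ}, where the indices $(\bm n+\bm e_j;\bm n)$ and $(\bm n;\bm n+\bm e_j)$ are shown to be normal for both classes. That paper also records the expectation that $\Phi$-normality fails in general.

To describe our results, put
\begin{equation}\label{eq:delta}
\delta_j=\sum_{k\ne j}(n_k-m_k),\qquad j=1,\dots,r,
\end{equation}
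and write $x^\pm=\max(\pm x,0)$. A measure with $n_j=m_j=0$ imposes no conditions and can be removed, so \emph{we always assume that $n_j+m_j\ge1$ for all $j$}.

Our main result (Theorem~\ref{thm:lengths}) is that $(\bm n;\bm m)$ is normal for every Angelesco system with arcs of lengths $\ell_1,\dots,\ell_r$ if and only if
\begin{equation}\label{eq:main}
\sum_{j=1}^r\delta_j^+\ell_j\le2\pi\qquad\text{and}\qquad\sum_{j=1}^r\delta_j^-\ell_j\le2\pi .
\end{equation}
Hence it is normal for all Angelesco systems if and only if $|\delta_j|\le1$ for every $j$. The number of differences $\bm n-\bm m$ with this property is of order $3^r/\sqrt r$, of which $2r+1$ were known.

If the arcs themselves are prescribed, the gaps between them can make further indices normal. For disjoint arcs and $\delta_j$'s of one sign, Theorem~\ref{thm:arcs} gives a necessary and sufficient condition in terms of an explicit $r\times r$ unitary matrix. It depends only on the arcs and on $\bm n-\bm m$. In particular, it determines which multi-indices are $\Phi$-normal for all Angelesco systems on the given arcs. For $r=2$ no sign restriction is needed.

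For AT systems on an arc $\Gamma$ and $\bm n-\bm m=(c,\dots,c)$, the exact condition is $(r-1)|c||\Gamma|\le2\pi$ (Theorem~\ref{thm:AT}). We also show that no index with $\max_j|\delta_j|\ge2$ is normal for all AT systems. Two cases are not settled here. For prescribed arcs with $r\ge3$ and $\delta_j$'s of both signs, we only have a sufficient condition. For AT systems with unequal components of $\bm n-\bm m$, we have no positive result beyond~\cite{KVZ}.

The proofs in~\cite{KV} express the moment determinant as an integral whose integrand has constant argument. Off the diagonal the argument is no longer constant, and we count sign changes instead. On the diagonal such counts appear in~\cite{KVZ}, and for trigonometric AT systems already in~\cite{MST}. For a single complex measure on an interval, the idea of comparing the number of orthogonality relations with the variation of the argument of the polynomial is that of Baratchart, K\"ustner and Totik~\cite{BKT}; see also~\cite{BY}. A bound by the total variation would lead to the more restrictive condition $\sum|\delta_j|\ell_j\le2\pi$. To reach~\eqref{eq:main} we count increase and decrease separately. This yields Theorem~\ref{thm:complex}, a normality theorem for complex weights that contains the Angelesco and AT theorems of~\cite{KV}.

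Section~\ref{s:normality} rewrites normality in terms of twisted moment matrices. Section~\ref{s:count} contains the counting argument and a converse to it. Angelesco systems are treated in Section~\ref{s:Ang} and AT systems in Section~\ref{s:AT}. Section~\ref{s:HP} gives the consequences for Hermite--Pad\'e approximation.

\section{Normality and Twisted Moment Matrices}\label{s:normality}

We work with $R$ closed arcs $\Gamma_j=\{e^{i\theta}:\theta\in I_j\}$, where $I_j=[\alpha_j,\beta_j]$ and
\[
\alpha_1<\beta_1\le\alpha_2<\beta_2\le\dots\le\alpha_R<\beta_R\le\alpha_1+2\pi .
\]
We will have $R=r$ for Angelesco systems and $R=1$ for AT systems. Write $|\Gamma_j|=\beta_j-\alpha_j$. A measure on $\Gamma_j$ is regarded as a measure on $I_j$, and $z^{1/2}=e^{i\theta/2}$ there, as in~\cite{KV}. For $N\ge1$ let
\[
\cT_N=\spn_\C\big\{e^{ik\theta}:k=-\tfrac{N-1}2,-\tfrac{N-3}{2},\dots,\tfrac{N-1}2\big\}.
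\]
A nonzero element of $\cT_N$ has at most $N-1$ real zeros modulo $2\pi$.

\begin{prop}\label{prop:twist}
Let $\bm N=\bm n+\bm m$ and $N=|\bm N|$. The index $(\bm n;\bm m)$ fails to be normal if and only if some nonzero $P\in\cT_N$ satisfies
\begin{equation}\label{eq:twist}
\int P(\theta)g(\theta)e^{i\delta_j\theta/2}\,d\mu_j=0,\qquad g\in\cT_{N_j},\quad j=1,\dots,r.
\end{equation}
The same statement with all $\delta_j=0$ characterizes the failure of $\phi$-normality of $\bm N$.
\end{prop}

\begin{proof}
The relations~\eqref{eq:orth} are $N$ linear equations for the $N$ lower coefficients of $\Phi$. So normality fails exactly when they have a nonzero solution in
\[
\spn\{z^k\}_{k=-|\bm m|}^{|\bm n|-1}=z^{(|\bm n|-|\bm m|-1)/2}\,\cT_N .
\]
The functions $z^{-k}$ in~\eqref{eq:orth} span $z^{(1-n_j+m_j)/2}\cT_{N_j}$, and the two exponents add up to $\delta_j/2$. The computation for $\bm n=\bm m=\bm N/2$ is the same.
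\end{proof}

Changing the signs of all $\delta_j$ amounts to conjugating~\eqref{eq:twist}. We will use this symmetry freely.

A \emph{Chebyshev space} of dimension $\nu$ on $[\alpha,\beta]$ is a real $\nu$-dimensional space of continuous real functions whose nonzero elements have at most $\nu-1$ zeros in $(\alpha,\beta)$. If $\beta-\alpha\le2\pi$, the real functions in $\cT_\nu$ form such a space, and their complex span is $\cT_\nu$.

To treat both classes of systems together, suppose that on each $I_j$ we are given
\begin{itemize}
\item a Chebyshev space $E_j$ of dimension $\nu_j\ge1$, with basis $g_{j,1},\dots,g_{j,\nu_j}$;
\item a real function $\omega_j$, analytic in a neighbourhood of $I_j$;
\item a finite positive measure $\sigma_j$ with infinite support.
\end{itemize}
Let $N=\nu_1+\dots+\nu_R$, and let $M$ be the $N\times N$ matrix with entries $\int e^{ik\theta}g_{j,l}\,e^{i\omega_j}d\sigma_j$, where $e^{ik\theta}$ runs through the basis of $\cT_N$. Thus $M$ is singular if and only if some nonzero $P\in\cT_N$ satisfies
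\begin{equation}\label{eq:kernel}
\int_{I_j}P\,g\,e^{i\omega_j}\,d\sigma_j=0,\qquad g\in E_j,\quad j=1,\dots,R.
\end{equation}

\section{Counting Sign Changes}\label{s:count}

Analytic functions on a closed interval are assumed to be analytic in a neighbourhood of it, and sign changes are counted in its interior. The first lemma is classical~\cite{KS}. We include the proof because our Chebyshev condition ignores the endpoints.

\begin{lem}\label{lem:cheb}
Let $E$ be a Chebyshev space of dimension $\nu$ on $[\alpha,\beta]$.
\begin{enumerate}[(a)]
\item If a real analytic function $F\not\equiv0$ is orthogonal to $E$ with respect to a positive measure with infinite support, then $F$ changes sign at least $\nu$ times.
\item If $G\in E$ and $(-1)^kG(x_k)\ge0$ at points $\alpha<x_0<\dots<x_\nu<\beta$, then $G=0$.
\end{enumerate}
\end{lem}

\begin{proof}
For a basis $g_1,\dots,g_\nu$, the determinant $W(x_1,\dots,x_\nu)=\det(g_l(x_k))$ has a fixed nonzero sign on increasing tuples of interior points.

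(a) Suppose that $F$ has fewer than $\nu$ sign changes. Complete them to $\nu-1$ points $x_1,\dots,x_{\nu-1}$ by adding points near $\alpha$. The function $W(x_1,\dots,x_{\nu-1},\cdot\,)\in E$ changes sign exactly at these points. Normalize it, and let the added points tend to $\alpha$. Along a subsequence we obtain a nonzero $g\in E$ with $gF\ge0$, after a change of sign if necessary. Since $gF$ has finitely many zeros, its integral is positive, a contradiction.

(b) The determinant of $G,g_1,\dots,g_\nu$ at $x_0,\dots,x_\nu$ vanishes. Expanding it along the row of $G$ gives a relation $\sum_k(-1)^kG(x_k)W_k=0$ with all $W_k$ nonzero and of one sign. Hence $G$ has $\nu+1$ zeros.
\end{proof}

The next lemma rests on Banach's indicatrix formula, applied to upward and downward crossings separately.

\begin{lem}\label{lem:levels}
Let $h$ be real analytic on $[\alpha,\beta]$, and let $p,q\in\N$ satisfy
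\[
\int_\alpha^\beta(h')^+\,d\theta\le p+1,\qquad\int_\alpha^\beta(h')^-\,d\theta\le q+1 .
\]
Then for some $y\in\R$ the function $\sin\pi(h-y)$ is not identically zero and changes sign at most $p+q$ times.
\end{lem}

\begin{proof}
We may assume that $h$ is not constant. Suppose first that both inequalities are strict. Call $y$ generic if it is not congruent modulo $1$ to $h(\alpha)$, to $h(\beta)$, or to a critical value of $h$. For generic $y$, let $c_\pm(y)$ be the number of points at which $h\in y+\Z$ and $\pm h'>0$. A change of variables on each interval of monotonicity gives
\[
\int_0^1c_+(y)\,dy<p+1,\qquad\int_0^1c_-(y)\,dy<q+1 .
\]
The difference $c_+(y)-c_-(y)=\lfloor h(\beta)-y\rfloor-\lfloor h(\alpha)-y\rfloor$ takes either one value or two consecutive values. Therefore $c_+-c_-\ge p-q$ for all generic $y$, or $c_+-c_-\le p-q$ for all generic $y$. In the first case choose $y$ with $c_+(y)\le p$; then $c_-(y)\le q$. In the second case choose $y$ with $c_-(y)\le q$; then $c_+(y)\le p$. In both cases $\sin\pi(h-y)$ has at most $p+q$ zeros.

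In general, apply this to $th$ with $0<t<1$ to obtain $y_t\in[0,1]$, and let $y$ be a limit point of $y_t$ as $t\to1$. If $\sin\pi(h-y)$ had strictly alternating signs at $p+q+2$ points, then so would $\sin\pi(th-y_t)$ for some $t$, which is impossible.
\end{proof}

For $a\in\D$ let
\[
\eta_j(a)=\frac1{2\pi}\int_{I_j}\frac{1-|a|^2}{|e^{i\theta}-a|^2}\,d\theta>0
\]
be the harmonic measure of $\Gamma_j$. For a possibly empty list $\bm a=(a_1,\dots,a_D)$ of points of $\D$, put
\[
\eta_j(\bm a)=\sum_{k=1}^D\eta_j(a_k),\qquad Q_{\bm a}(\theta)=\prod_{k=1}^De^{-i\theta/2}(e^{i\theta}-a_k)\in\cT_{D+1}.
\]
The argument of the $k$th factor has derivative $\frac12(1-|a_k|^2)/|e^{i\theta}-a_k|^2$. So $\arg Q_{\bm a}$ is nondecreasing, and its increment over $I_j$ is $\pi\eta_j(\bm a)$. Also,
\begin{equation}\label{eq:sum}
\sum_{j}\eta_j(\bm a)\le D .
\end{equation}
Let $P\in\cT_N$ be nonzero. Sorting the zeros of the polynomial $z^{(N-1)/2}P$ according to whether they lie inside, outside or on $\T$, we obtain
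\begin{equation}\label{eq:factor}
P=C\,Q_{\bm a}\,\overline{Q_{\bm b}}\,S,\qquad D_++D_-+D_0=N-1 .
\end{equation}
Here $C\neq0$ is a constant, $\bm a$ and $\bm b$ are lists of $D_+$ and $D_-$ points of $\D$, and $S$ is a product of $D_0$ factors $\sin\frac{\theta-x}2$ with $x\in\R$. If the polynomial has degree less than $N-1$, its zeros at infinity correspond to entries $b_k=0$.

\begin{defn}\label{def:exc}
A vector $\bm\tau\in[0,\infty)^R$ is \emph{excessive} if there are a nonzero $\bm p\in\N^R$ and a list $\bm a$ of $|\bm p|-1$ points of $\D$ such that
\begin{equation}\label{eq:exc}
\eta_j(\bm a)+\tau_j>p_j\qquad\text{whenever }p_j>0 .
\end{equation}
\end{defn}

\begin{prop}\label{prop:count}
Let $\tau_j^\pm=\frac1\pi\int_{I_j}(\omega_j')^\pm\,d\theta$. If $M$ is singular, then $\bm\tau^+$ or $\bm\tau^-$ is excessive.
\end{prop}

\begin{proof}
Take a nonzero $P$ satisfying~\eqref{eq:kernel}, and factor it as in~\eqref{eq:factor}. Let $p_j$ and $q_j$ be the least nonnegative integers with
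\[
\eta_j(\bm a)+\tau_j^+\le p_j+1,\qquad\eta_j(\bm b)+\tau_j^-\le q_j+1 .
\]
On $I_j$ we have $Pe^{i\omega_j}=|CQ_{\bm a}Q_{\bm b}|\,S\,e^{i\pi h}$, where
\[
\pi h=\arg C+\arg Q_{\bm a}-\arg Q_{\bm b}+\omega_j .
\]
The function $h$ satisfies the hypotheses of Lemma~\ref{lem:levels} with $p_j$ and $q_j$. With $y$ from that lemma, put
\[
F=\im\big(e^{-i\pi y}Pe^{i\omega_j}\big)=|CQ_{\bm a}Q_{\bm b}|\,S\,\sin\pi(h-y).
\]
Since $E_j$ consists of real functions, $F$ is orthogonal to $E_j$. By Lemma~\ref{lem:cheb}(a),
\[
\nu_j\le p_j+q_j+Z_j,
\]
where $Z_j$ is the number of zeros of $S$ in $(\alpha_j,\beta_j)$. The open arcs are disjoint, so $\sum Z_j\le D_0$. Summing over $j$ and using~\eqref{eq:factor}, we get
\[
D_++D_-+1\le|\bm p|+|\bm q| .
\]
Thus $|\bm p|>D_+$ or $|\bm q|>D_-$; say the former. By the minimality of $p_j$, \eqref{eq:exc} holds for $\bm\tau^+$. It continues to hold when we lower entries of $\bm p$ until $|\bm p|=D_++1$.
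\end{proof}

\begin{thm}\label{thm:complex}
The matrix $M$ is invertible if
\begin{equation}\label{eq:var}
\sum_{j=1}^R\int_{I_j}(\omega_j')^+\,d\theta\le\pi\qquad\text{and}\qquad\sum_{j=1}^R\int_{I_j}(\omega_j')^-\,d\theta\le\pi .
\end{equation}
\end{thm}

\begin{proof}
Adding the inequalities~\eqref{eq:exc} and using~\eqref{eq:sum} shows that every excessive vector has $\sum\tau_j>1$. Now apply Proposition~\ref{prop:count}.
\end{proof}

\begin{rem}
Under~\eqref{eq:var}, every multi-index is therefore $\phi$-normal for the complex system $(e^{i\omega_j}\mu_j)_{j=1}^r$ if $\bm\mu$ is an Angelesco system. The same holds for $(e^{i\omega_1}\mu_j)_{j=1}^r$ at every multi-index for which $\bm\mu$ is an AT system. (The definitions are recalled in Sections~\ref{s:Ang} and~\ref{s:AT}.) Zero phases give the two theorems of~\cite{KV}. The next proposition shows that $\pi$ cannot be replaced by a larger constant.
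\end{rem}

\begin{prop}\label{prop:converse}
Let $\omega_j(\theta)=s_j\theta$ with $s_j\in\R$. Suppose that there are a nonempty set $J\subseteq\{1,\dots,R\}$ and a list $\bm a$ of $|J|-1$ points of $\D$ such that
\begin{equation}\label{eq:seed}
\eta_j(\bm a)+\frac{s_j|\Gamma_j|}\pi>1,\qquad j\in J .
\end{equation}
Then for any Chebyshev spaces $E_1,\dots,E_R$ there are measures $\sigma_j$ with positive continuous densities on $I_j$ for which $M$ is singular. The same is true if~\eqref{eq:seed} holds with all $s_j$ replaced by $-s_j$.
\end{prop}

\begin{proof}
The last statement follows from the first by conjugation. If $P\in\cT_k$ has no zeros on $I_j$, let $\Delta_j(P)$ be the increment of $\frac1\pi\arg(Pe^{i\omega_j})$ over $I_j$.

\emph{Step 1. If $|\Delta_j(P)|>\nu_j$, then the $j$th set of relations in~\eqref{eq:kernel} holds for some positive continuous density.} Put $f=Pe^{i\omega_j}$. As $\rho$ runs through the positive continuous functions on $I_j$, the vectors $\big(\int fg_{j,l}\,\rho\,d\theta\big)_l$ fill a convex cone in $\C^{\nu_j}$. Suppose that this cone misses the origin. By separation, there is a nonzero $g$ in the complex span of $E_j$ with $\re(fg)\ge0$ on $I_j$. We show that no such $g$ exists.

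Write $f=|f|e^{i\pi h}$. After conjugation we may assume that $h(\beta_j)-h(\alpha_j)>\nu_j$. For $h(\alpha_j)<y<h(\beta_j)-\nu_j$ there are interior points $x_0<\dots<x_{\nu_j}$ with $h(x_k)=y+k$. The function $G=\re(e^{i\pi y}g)\in E_j$ satisfies $(-1)^kG(x_k)\ge0$, so it vanishes by Lemma~\ref{lem:cheb}(b). This holds for an interval of values of $y$, whence $g=0$.

\emph{Step 2. Construction of $P$.} Say that $\bm p\in\N^R$ is attained if some product $P=Q_{\bm a'}\overline{Q_{\bm b'}}$ with $|\bm p|-1$ factors in total satisfies $|\Delta_j(P)|>p_j$ whenever $p_j>0$. By~\eqref{eq:seed}, the indicator vector of $J$ is attained. By Step 1 it is enough to attain $(\nu_1,\dots,\nu_R)$.

Suppose that $P$ attains $\bm p$ and that $|\Delta_k(P)|>p_k$. Multiply $P$ by $Q_{(a)}$ if $\Delta_k(P)>0$, and by $\overline{Q_{(a)}}$ if $\Delta_k(P)<0$. As $a$ tends to the midpoint of $\Gamma_k$, we have $\eta_k(a)\to1$ and $\eta_j(a)\to0$ for $j\ne k$. So $\bm p+\bm e_k$ is attained.

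The condition $|\Delta_k(P)|>p_k$ can fail only if $p_k=0=\Delta_k(P)$. If $P$ has at least one factor, a small shift of one of its points makes $\Delta_k(P)\ne0$, because $\eta_k$ is then a nonconstant harmonic function. Hence we can raise the entries of $\bm p$ one at a time up to $(\nu_1,\dots,\nu_R)$, provided that the first step can be made. This leaves one exceptional case: $J=\{j\}$, $\nu_j=1$, and $s_k=0$ for all $k\ne j$.

In that case let $\sigma_k$ be Lebesgue measure on $I_k$ for $k\ne j$. The relations~\eqref{eq:kernel} with $k\neq j$ are $N-1$ real equations, so they have a nonzero real solution $P\in\cT_N$. By Lemma~\ref{lem:cheb}(a), $P$ has $N-1$ zeros in the interiors of the $I_k$, $k\ne j$, and therefore none on $I_j$. Then $\Delta_j(P)=s_j|\Gamma_j|/\pi>1$, and Step 1 provides $\sigma_j$.
\end{proof}

\section{Angelesco Systems on the Unit Circle}\label{s:Ang}

\begin{defn}[\cite{KV}]
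The system $\bm\mu$ is an \emph{Angelesco system} on closed arcs $\Gamma_1,\dots,\Gamma_r$ if the arcs have pairwise disjoint interiors and $\mu_j$ is supported in $\Gamma_j$ for each $j$.
\end{defn}

Normality is unaffected by relabelling the measures together with the components of $\bm n$ and $\bm m$, so we may order the arcs as in Section~\ref{s:normality}. Take $R=r$, $\sigma_j=\mu_j$ and $\omega_j=\delta_j\theta/2$, and let $E_j$ consist of the real functions in $\cT_{n_j+m_j}$. By Proposition~\ref{prop:twist}, $(\bm n;\bm m)$ is normal if and only if $M$ is invertible. In this setting
\begin{equation}\label{eq:tau}
\tau_j^\pm=\frac{\delta_j^\pm\,|\Gamma_j|}{2\pi}.
\end{equation}

\subsection{The case of prescribed lengths}

\begin{thm}\label{thm:lengths}
Let $\ell_1,\dots,\ell_r>0$ and $\sum\ell_j\le2\pi$. The index $(\bm n;\bm m)$ is normal for every Angelesco system on arcs with $|\Gamma_j|=\ell_j$ if and only if~\eqref{eq:main} holds. If~\eqref{eq:main} fails, there is a counterexample in which each $\mu_j$ has a positive continuous density on $\Gamma_j$.
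\end{thm}

\begin{proof}
Sufficiency is Theorem~\ref{thm:complex}. For necessity we may assume that $T=\sum\tau_j^+>1$, and that $\delta_j>0$ exactly for $j\le k$. Place the arcs end to end, so that $\beta_j=\alpha_{j+1}$ for $j<r$. Put $u_j=(\tau_1^++\dots+\tau_j^+)/T$, so that $0=u_0<u_1<\dots<u_k=1$.

Let $1\le j<k$. As a point approaches $e^{i\beta_j}$ along a nontangential segment, $\eta_j$ and $\eta_{j+1}$ tend to $1/\pi$ times the two angles between the segment and the circle, in the appropriate order. The other harmonic measures tend to $0$. We can therefore let $a_j\to e^{i\beta_j}$ in such a way that $\eta_j(a_j)\to1-u_j$ and $\eta_{j+1}(a_j)\to u_j$. For $\bm a=(a_1,\dots,a_{k-1})$ and $1\le j\le k$, this gives
\[
\eta_j(\bm a)\to1-u_j+u_{j-1}=1-\tau_j^+/T>1-\tau_j^+ .
\]
So Proposition~\ref{prop:converse} applies with $J=\{1,\dots,k\}$.
\end{proof}

\begin{cor}\label{cor:all}
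Let $r\ge2$. The index $(\bm n;\bm m)$ is normal for every Angelesco system if and only if $|\delta_j|\le1$ for all $j$. In terms of $\bm d=\bm n-\bm m$, this means the following.
\begin{enumerate}[(i)]
\item For $r=2$: $\bm d\in\{-1,0,1\}^2$.
\item For $r\ge3$: either $\bm d=\pm\bm e_j$ for some $j$, or $\bm d\in\{-1,0,1\}^r$ and $\sum d_j=0$.
\end{enumerate}
\end{cor}

\begin{proof}
If all $|\delta_j|\le1$, then~\eqref{eq:main} holds for any lengths. If $|\delta_j|\ge2$, then it fails when $\ell_j>\pi$.

For $r=2$ we have $(\delta_1,\delta_2)=(d_2,d_1)$, which gives (i). Let $r\ge3$ and $d=\sum d_j$, so that $\delta_j=d-d_j$ and $\sum\delta_j=(r-1)d$. If all $|\delta_j|\le1$, then $|d|\le1$. For $d=0$ we get $d_j=-\delta_j$. For $d=\pm1$, one $\delta_j$ is $0$ and the others are $\pm1$, so $\bm d=\pm\bm e_j$. Conversely, all the vectors in (ii) have $|\delta_j|\le1$.
\end{proof}

\begin{cor}\label{cor:Phi}
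Fix $r\ge2$ arcs with disjoint interiors and a multi-index $\bm n$ with positive components. If $\sum_j(|\bm n|-n_j)|\Gamma_j|\le2\pi$, then $\bm n$ is $\Phi$-normal for every Angelesco system on these arcs. If $(|\bm n|-n_j)|\Gamma_j|>2\pi$ for some $j$, then it fails to be $\Phi$-normal for some such system. The latter is the case for all but finitely many $\bm n$.
\end{cor}

\begin{proof}
Here $\delta_j=|\bm n|-n_j$. Use Theorem~\ref{thm:lengths}, and Proposition~\ref{prop:converse} with $J=\{j\}$.
\end{proof}

\subsection{The case of prescribed arcs}

We now fix the arcs and assume that $r\ge2$ and that the closed arcs are pairwise disjoint. If $\xi$ is one of the $2r$ endpoints $\alpha_1,\beta_1,\dots,\alpha_r,\beta_r$, put
\[
\Pi(\xi)=\prod_{\zeta\ne\xi}\Big|\sin\frac{\xi-\zeta}2\Big|,
\]
where $\zeta$ runs through the other endpoints. Define the real $r\times r$ matrix $O$ by
\begin{equation}\label{eq:O}
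O_{jk}=\sqrt{\frac{\Pi(\alpha_k)}{\Pi(\beta_j)}}\;\prod_{l\ne k}\frac{\sin\frac{\beta_j-\alpha_l}2}{\sin\frac{\alpha_k-\alpha_l}2}.
\end{equation}
Up to signs this is a rescaled trigonometric Cauchy matrix with interlacing nodes. Such matrices are well known to be orthogonal, as we verify below.

\begin{defn}
A vector $\bm\tau\in[0,\infty)^r$ is \emph{admissible} if, for every $t\in(0,1)$, the number $-1$ is not an eigenvalue of
\[
U(t)=\diag\big(e^{i\pi t\tau_1},\dots,e^{i\pi t\tau_r}\big)\,O .
\]
\end{defn}

\begin{thm}\label{thm:arcs}
Let $\bm\tau^\pm$ be given by~\eqref{eq:tau}. If $\bm\tau^+$ and $\bm\tau^-$ are admissible, then $(\bm n;\bm m)$ is normal for every Angelesco system on $\Gamma_1,\dots,\Gamma_r$. If all $\delta_j\ge0$ or all $\delta_j\le0$, in particular if $\bm m=\bm 0$, then the converse holds as well.
\end{thm}

We need some preparation. Every $F\in\cT_{2r-1}$ satisfies
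\begin{equation}\label{eq:divdiff}
\sum_{j=1}^r\Big(\frac{F(\beta_j)}{\Pi(\beta_j)}-\frac{F(\alpha_j)}{\Pi(\alpha_j)}\Big)=0 .
\end{equation}
Indeed, the polynomial $z^{r-1}F$ has degree at most $2r-2$, so its divided difference at the $2r$ endpoints vanishes. This becomes~\eqref{eq:divdiff} after substituting $e^{i\xi}-e^{i\zeta}=2ie^{i(\xi+\zeta)/2}\sin\frac{\xi-\zeta}2$. Any $2r-1$ of the $2r$ values can be prescribed, so~\eqref{eq:divdiff} is the only linear relation among them, up to a factor.

To $P\in\cT_r$ we attach the vectors $x,y\in\C^r$ with
\begin{equation}\label{eq:xy}
x_j=\frac{P(\alpha_j)}{\sqrt{\Pi(\alpha_j)}},\qquad y_j=\frac{P(\beta_j)}{\sqrt{\Pi(\beta_j)}} .
\end{equation}
The map $P\mapsto x$ is a bijection, and Lagrange interpolation gives $y=Ox$. Taking $F=|P|^2$ in~\eqref{eq:divdiff} gives $\|y\|=\|x\|$, so $O$ is orthogonal. If $Ox=-x$ for a real $x\ne0$, then the corresponding real $P$ vanishes somewhere on each of the $r$ arcs, which is impossible. Hence $-1$ is not an eigenvalue of $O$, and $\det O=1$.

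\begin{lem}\label{lem:ascent}
Let $\bm a$ be a list of $D$ points of $\D$, and let $J\subseteq\{1,\dots,r\}$ be nonempty. Suppose that no list $\bm a'$ in some neighbourhood of $\bm a$ has $\eta_j(\bm a')>\eta_j(\bm a)$ for all $j\in J$. Then $|J|\ge D+1$. If moreover $|J|=D+1=r$, then the vectors~\eqref{eq:xy} of $Q_{\bm a}$ satisfy $|x_j|=|y_j|$ for all $j$.
\end{lem}

\begin{proof}
Write $Q=Q_{\bm a}$. For $f\in\cT_{D+1}$ and small real $\varepsilon$, the function $Q+\varepsilon f$ is a constant multiple of $Q_{\bm a'}$ with $\bm a'$ close to $\bm a$. The derivative of $\pi\eta_j(\bm a')$ at $\varepsilon=0$ is $\im L_j(f)$, where
\[
L_j(f)=\frac{f(\beta_j)}{Q(\beta_j)}-\frac{f(\alpha_j)}{Q(\alpha_j)} .
\]
By hypothesis, no $f$ makes $\im L_j(f)$ positive for all $j\in J$. So the range of the real-linear map $f\mapsto(\im L_j(f))_{j\in J}$ is a proper subspace, and there are real $\lambda_j$, not all zero, with $\sum_{j\in J}\lambda_j\im L_j=0$. Replacing $f$ by $if$ gives $\sum_{j\in J}\lambda_jL_j=0$. This says that the functional
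\[
\Lambda(F)=\sum_{j\in J}\lambda_j\Big(\frac{F(\beta_j)}{|Q(\beta_j)|^2}-\frac{F(\alpha_j)}{|Q(\alpha_j)|^2}\Big)
\]
vanishes on $\overline Q\,\cT_{D+1}$. Its coefficients are real, so it also vanishes on $Q\,\cT_{D+1}$.

The polynomials $\prod(z-a_k)$ and $\prod(1-\bar a_kz)$ are coprime. Hence these two subspaces of $\cT_{2D+1}$ meet only in $\C|Q|^2$, and by counting dimensions they span $\cT_{2D+1}$. Evaluations at up to $2D+1$ distinct points of the circle are linearly independent on $\cT_{2D+1}$. Therefore $2|J|>2D+1$, which is the first claim.

If $|J|=D+1=r$, then $\Lambda$ is a nonzero multiple of the functional in~\eqref{eq:divdiff}. Comparing the coefficients at $\alpha_j$ and $\beta_j$ gives $|Q(\alpha_j)|^2/\Pi(\alpha_j)=|Q(\beta_j)|^2/\Pi(\beta_j)$.
\end{proof}

\begin{lem}\label{lem:equiv}
For $\bm\tau\in[0,\infty)^r$ the following are equivalent:
\begin{enumerate}[(a)]
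\item $\bm\tau$ is excessive;
\item $\bm\tau$ is not admissible;
\item $\bm\tau$ is excessive with some $\bm p\in\{0,1\}^r$.
\end{enumerate}
\end{lem}

\begin{proof}
Clearly (c) implies (a).

(a)$\Rightarrow$(b). Call $(t,\bm p,\bm a)$ a configuration if $t\ge0$, $\bm p\in\N^r\setminus\{\bm 0\}$, the list $\bm a$ has $|\bm p|-1$ points, and
\begin{equation}\label{eq:config}
\eta_j(\bm a)+t\tau_j\ge p_j,\qquad j=1,\dots,r .
\end{equation}
The inequalities with $p_j=0$ hold automatically. By (a) there is a configuration with $t<1$. Fix $K\ge r-1$ that is at least the number of its points.

Among the configurations with at most $K$ points, there is one with the least $t$. To see this, take a minimizing sequence in which $\bm p$ is fixed and the points converge in $\overline\D$. The closed arcs are disjoint, so a point that tends to $\T$ contributes in the limit at most $1$ to one $\eta_j$, and $0$ to all others. Discard each such point and lower the corresponding $p_j$ by one, unless it is already zero. Then lower $\bm p$ further, if necessary, until $|\bm p|$ exceeds the number of remaining points by exactly one. The result is a configuration with the limiting value of $t$.

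Let $(t,\bm p,\bm a)$ be this minimal configuration, with $D=|\bm p|-1$ points. Then $t<1$, and $t>0$ by~\eqref{eq:sum}. By minimality, no configuration with this $t$ and at most $K$ points can have strict inequality in~\eqref{eq:config} for all $j$ with $p_j>0$.

Let $J$ be the set of $j$ with $p_j>0$ for which~\eqref{eq:config} is an equality. By the last observation, $J$ is nonempty and satisfies the hypothesis of Lemma~\ref{lem:ascent}. So $|J|\ge D+1=|\bm p|$. It follows that $\bm p$ is the indicator vector of $J$ and that $|J|=D+1$.

Suppose that some $k\notin J$ has $\eta_k(\bm a)+t\tau_k>0$. Append to $\bm a$ a point so close to the midpoint of $\Gamma_k$ that this quantity becomes greater than $1$, and replace $\bm p$ by $\bm p+\bm e_k$. The new list has $|J|\le r-1\le K$ points. Since harmonic measures are positive, the inequalities for $j\in J$ become strict too. This contradicts minimality, and two possibilities remain.

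The first is that $J=\{1,\dots,r\}$. Then $\eta_j(\bm a)=1-t\tau_j$ for all $j$. By Lemma~\ref{lem:ascent}, the vectors of $Q_{\bm a}$ satisfy
\[
y_j=e^{i\pi\eta_j(\bm a)}x_j=-e^{-i\pi t\tau_j}x_j,
\]
that is, $U(t)x=-x$.

The second is that $\bm a$ is empty, $J=\{j\}$, $t\tau_j=1$, and $\tau_k=0$ for $k\ne j$. Then $U(t)$ is a real orthogonal matrix with determinant $-1$, so it has the eigenvalue $-1$.

(b)$\Rightarrow$(c). Let $U(t)x=-x$ with $x\ne0$ and $0<t<1$. Factor the corresponding $P\in\cT_r$ as in~\eqref{eq:factor}. If $P$ has no zero on $I_j$, then $e^{i\pi t\tau_j}P(\beta_j)/P(\alpha_j)<0$, so $\eta_j(\bm a)-\eta_j(\bm b)+t\tau_j$ is an odd integer. Thus for each $j$ at least one of the following holds:
\[
P\text{ has a zero on }I_j,\qquad\eta_j(\bm b)\ge1,\qquad\eta_j(\bm a)+t\tau_j\ge1 .
\]
The first holds for at most $D_0$ indices, and the second for at most $D_-$ indices by~\eqref{eq:sum}. Since $r=D_++D_-+D_0+1$, the third holds on a set $J$ with $|J|=D_++1$.

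For $j\in J$ we then have $\eta_j(\bm a)+\tau_j>1$, except on the subset $J_0$ where $\tau_j=0$ and $\eta_j(\bm a)=1$. By~\eqref{eq:sum}, $|J_0|\le D_+$. If $J_0$ is nonempty, Lemma~\ref{lem:ascent} gives an arbitrarily small shift of $\bm a$ that increases $\eta_j$ for all $j\in J_0$. This proves (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:arcs}]
The first statement follows from Proposition~\ref{prop:count} and the implication (a)$\Rightarrow$(b). For the converse we may assume that all $\delta_j\ge0$. Then $\bm\tau^-=\bm0$ is admissible. If $\bm\tau^+$ is not, then (c) gives~\eqref{eq:seed} with $s_j=\delta_j/2$, and Proposition~\ref{prop:converse} applies.
\end{proof}

\begin{rem}
Take $r$ equally spaced arcs of length $\ell<2\pi/r$. Then $\Pi$ is constant, and the functions $e^{ik\theta}\in\cT_r$ give eigenvectors of $O$ with eigenvalues $e^{ik\ell}$, $|k|\le\frac{r-1}2$. For $\bm n=(n,\dots,n)$ and $\bm m=\bm 0$ we have $\pi\tau_j^+=(r-1)n\ell/2$. So $(n,\dots,n)$ is $\Phi$-normal for every Angelesco system on these arcs if and only if
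\[
(r-1)(n+1)\,\ell\le2\pi .
\]
Knowledge of the lengths alone would require $r(r-1)n\ell\le2\pi$.
\end{rem}

\subsection{The case of two measures}

\begin{cor}\label{cor:two}
Let $\Gamma_1$ and $\Gamma_2$ be disjoint closed arcs, let $\bm d=\bm n-\bm m$, and put
\[
\gamma_1=\frac{|d_2||\Gamma_1|}4,\qquad\gamma_2=\frac{|d_1||\Gamma_2|}4,\qquad
\kappa=\Bigg(\frac{\sin\frac{\alpha_2-\beta_1}2\,\sin\frac{\beta_2-\alpha_1}2}{\sin\frac{\alpha_2-\alpha_1}2\,\sin\frac{\beta_2-\beta_1}2}\Bigg)^{1/2}.
\]
Then $(\bm n;\bm m)$ is normal for every Angelesco system on these arcs if and only if $\gamma_1,\gamma_2\le\pi/2$ and, in the case $d_1d_2>0$, also
\[
\cos(\gamma_1+\gamma_2)+\kappa\cos(\gamma_1-\gamma_2)\ge0 .
\]
\end{cor}

\begin{proof}
Note that $\pi(\tau_j^++\tau_j^-)=2\gamma_j$. The condition $\gamma_j\le\pi/2$ is necessary by Proposition~\ref{prop:converse} with $J=\{j\}$. Assume that it holds for both $j$. If $d_1d_2\le0$, then each sum in~\eqref{eq:main} has at most one nonzero term, and Theorem~\ref{thm:lengths} gives normality.

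Let $d_1d_2>0$, so that Theorem~\ref{thm:arcs} gives an exact criterion. The matrix $O$ is a rotation, and~\eqref{eq:O} gives $O_{11}=O_{22}=\kappa\in(0,1)$. Hence
\[
\det(I+U(t))=2e^{it(\gamma_1+\gamma_2)}\big[(1+\kappa)\cos t\gamma_1\cos t\gamma_2-(1-\kappa)\sin t\gamma_1\sin t\gamma_2\big].
\]
The bracket is positive at $t=0$ and strictly decreasing on $[0,1]$. So it has no zero in $(0,1)$ if and only if it is nonnegative at $t=1$.
\end{proof}

\section{AT Systems on the Unit Circle}\label{s:AT}

Let $\Gamma$ be the arc corresponding to $I=[\alpha,\beta]$, where $0<\beta-\alpha\le2\pi$.

\begin{defn}[cf.~\cite{KV}]
Positive continuous functions $w_1,\dots,w_r$ on $I$ are \emph{AT weights} for $\bm N\in\N^r$ if the real functions in $w_1\cT_{N_1}+\dots+w_r\cT_{N_r}$ form a Chebyshev space of dimension $|\bm N|$ on $I$. (Terms with $N_j=0$ are omitted.) If $\mu$ is a finite positive measure on $I$ with infinite support, then $(w_1\mu,\dots,w_r\mu)$ is called an \emph{AT system} for $\bm N$.
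\end{defn}

Positivity of the weights only serves to make the measures $w_j\mu$ positive. It is not used in Theorem~\ref{thm:complex} or in the next proof.

\begin{thm}\label{thm:AT}
Let $\bm n-\bm m=(c,\dots,c)$ with $c\in\Z$, and let $w_1,\dots,w_r$ be any AT weights for $\bm n+\bm m$. Then $(\bm n;\bm m)$ is normal for $(w_1\mu,\dots,w_r\mu)$ for every $\mu$ if and only if
\begin{equation}\label{eq:ATcond}
(r-1)\,|c|\,|\Gamma|\le2\pi .
\end{equation}
\end{thm}

\begin{proof}
All $\delta_j$ are equal to $(r-1)c$. Thus~\eqref{eq:twist} is the case $R=1$ of~\eqref{eq:kernel}, with $\sigma_1=\mu$, $\omega_1=(r-1)c\,\theta/2$, and $E_1$ the Chebyshev space generated by the weights. If~\eqref{eq:ATcond} holds, apply Theorem~\ref{thm:complex}. If it fails, apply Proposition~\ref{prop:converse} with $J=\{1\}$.
\end{proof}

\begin{rem}
For $r=2$ and $c=\pm1$, condition~\eqref{eq:ATcond} holds on every arc. For $\bm m=\bm0$, the theorem gives the exact condition for $\Phi$-normality of $(c,\dots,c)$. By~\cite{KNik}, Nikishin systems on the unit circle are AT for every $\bm N$ whose components have the same parity, provided that these are nonincreasing or that $r=2$. The components of $\bm n+\bm m$ in Theorem~\ref{thm:AT} always have the same parity. So~\eqref{eq:ATcond} implies normality for Nikishin systems if $m_1\ge\dots\ge m_r$ or $r=2$.
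\end{rem}

The restriction found in Corollary~\ref{cor:all} applies to AT systems as well.

\begin{thm}\label{thm:ATnec}
If $|\delta_j|\ge2$ for some $j$, then there is a system that is AT for every multi-index and for which $(\bm n;\bm m)$ is not normal.
\end{thm}

\begin{proof}
Let $I$ have length between $\pi$ and $2\pi$, both excluded, and midpoint $\theta_0$. We first check, by the classical Rolle argument, that exponentials $e^{\lambda_1\theta},\dots,e^{\lambda_r\theta}$ with distinct real $\lambda_k$ are AT weights on $I$ for every multi-index.

Put $X=\tan\frac{\theta-\theta_0}2$ and $v=e^{\lambda\theta}\cos^{\nu-1}\frac{\theta-\theta_0}2$. The space $e^{\lambda\theta}\cT_\nu$ consists of the products of $v$ with polynomials in $X$ of degree less than $\nu$. It is therefore the kernel of $u\mapsto(d/dX)^\nu(u/v)$. It is also the kernel of the real operator $L=\prod_k(\frac d{d\theta}-\lambda-ik)$, where $k=-\frac{\nu-1}2,\dots,\frac{\nu-1}2$. Both operators have order $\nu$, so they agree up to a nonvanishing factor. By Rolle's theorem, $L$ lowers the number of zeros in $I$ by at most $\nu$. For $\lambda'\ne\lambda$ it maps each space $e^{\lambda'\theta}\cT_{\nu'}$ bijectively onto itself. The claim follows by induction on the number of weights.

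Now let $\bm N=\bm n+\bm m$, and assume as we may that $\delta_j\ge2$. Choose disjoint closed intervals $I_1<\dots<I_r$ in $I$ with $|I_j|>\pi$. Proposition~\ref{prop:converse} with $J=\{j\}$ gives a nonzero $P\in\cT_{|\bm N|}$ and positive continuous densities $\rho_k^0$ on $I_k$ that satisfy~\eqref{eq:twist}. Let $g_{k,l}$ be a real basis of $\cT_{N_k}$. On $\bigoplus_kC(I_k,\R)$ consider the real-linear map
\[
\mathcal A(\rho_1,\dots,\rho_r)=\Big(\int_{I_k}P\,g_{k,l}\,e^{i\delta_k\theta/2}\rho_k\,d\theta\Big)_{k,l}.
\]
It vanishes at $\bm\rho^0$, and its range is $V=\bigoplus_kV_k$, where $V_k$ is as follows. On the arcs treated by Step 1 of that proof, $V_k=\C^{N_k}$, since we showed there that no nonzero $g$ has $\re(fg)\equiv0$. On the remaining arcs, which occur only in the exceptional case, $P$ is real, $\delta_k=0$, and $V_k=\R^{N_k}$.

Take affine functions $\varphi_1,\dots,\varphi_r$ with distinct slopes such that $\varphi_k>\varphi_i$ on $I_k$ for $i\ne k$. The pieces of a convex broken line with one corner in each gap will do. For $K>0$, the functions $w_k=e^{K\varphi_k}$ are AT weights for every multi-index. Let $d\mu=\rho_kw_k^{-1}d\theta$ on each $I_k$, let $\mu=0$ elsewhere, and put
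\[
\mathcal A_K(\rho_1,\dots,\rho_r)=\Big(\int_IP\,g_{k,l}\,e^{i\delta_k\theta/2}w_k\,d\mu\Big)_{k,l}.
\]
This map also takes its values in $V$. As $K\to\infty$ we have $w_k/w_i\to0$ uniformly on $I_i$ for $i\neq k$, so $\mathcal A_K\to\mathcal A$ in norm.

Let $\mathcal B$ be a linear right inverse of $\mathcal A$ on $V$. For large $K$ the map $\mathcal A_K\mathcal B$ is invertible, and
\[
\bm\rho=\bm\rho^0-\mathcal B(\mathcal A_K\mathcal B)^{-1}\mathcal A_K\bm\rho^0
\]
is annihilated by $\mathcal A_K$. It tends to $\bm\rho^0$ uniformly, so it is positive for large $K$. For the corresponding $\mu$, the function $P$ satisfies~\eqref{eq:twist} with $\mu_k=w_k\mu$.
\end{proof}

\section{The Two-Point Hermite--Pad\'e Problem}\label{s:HP}

Let $F_j(z)=\int\frac{w+z}{w-z}\,d\mu_j(w)$. The two-point Hermite--Pad\'e problem with index $(\bm n;\bm m)$ asks for $\Phi,\Psi_1,\dots,\Psi_r\in\spn\{z^k\}_{k=-|\bm m|}^{|\bm n|}$ such that, for every $j$,
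\begin{equation}\label{eq:HP}
\Phi(z)F_j(z)+\Psi_j(z)=
\begin{cases}
\mathcal O(z^{n_j}),&z\to0,\\
\mathcal O(z^{-m_j-1}),&z\to\infty .
\end{cases}
\end{equation}
By~\cite[Theorem~3.1]{KVHP}, $\Phi$ is part of a solution if and only if it satisfies~\eqref{eq:orth}, and it then determines the $\Psi_j$. Call the problem \emph{well posed} if it has exactly one solution in which the $z^{|\bm n|}$-coefficient of $\Phi$ is $1$. This is equivalent to the normality of $(\bm n;\bm m)$, so Theorems~\ref{thm:lengths}, \ref{thm:arcs} and~\ref{thm:AT} give the following.

\begin{cor}
The problem~\eqref{eq:HP} is well posed
\begin{enumerate}[(i)]
\item for all Angelesco systems with arcs of lengths $\ell_1,\dots,\ell_r$ if and only if~\eqref{eq:main} holds;
\item for all Angelesco systems on given pairwise disjoint closed arcs, when $\bm n\ge\bm m$ componentwise, if and only if $\bm\tau^+$ is admissible;
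\item for all AT systems with given AT weights for $\bm n+\bm m$, when $\bm n-\bm m=(c,\dots,c)$, if and only if~\eqref{eq:ATcond} holds.
\end{enumerate}
\end{cor}

\end{document}
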